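# Collapsing the transits: a short proof of the Kirwan–Nanda landfall theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirwan and Nanda associate a topological category $\mathcal L$ and a finite chain complex to an analytic gradient flow on a closed manifold $X$. They prove that $B\mathcal L$ is simple homotopy equivalent to $X$ using Chapman's cell-like mapping theorem, and they identify the chain complex using discrete Morse theory. We obtain both results, with their filtrations, from one elementary construction. Collapse each orbit segment between the isolating blocks to a point. The quotient $Y$ is a regular CW complex whose cellular chain complex is the Kirwan–Nanda complex. Both $X$ and $B\mathcal L$ map to $Y$, and in each case the preimage of a closed cell retracts to a simplex by a linear homotopy.

## 1. The theorem and the new argument

### Definitions

We recall the definitions of [KN]. That they make sense is verified in §§3–4; no result of [KN] is assumed.

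Let $X$ be a closed real-analytic Riemannian manifold, $f:X\to\mathbb R$ an analytic function, and $\phi$ the flow of $-\nabla f$. The critical set has finitely many components $S_p$, $p\in P$, and $f$ has a constant value $c_p$ on $S_p$. The backward and forward limit sets of an orbit are connected and critical. Write $p\leadsto q$ if they lie in $S_p$ and $S_q$, respectively, for some nonconstant orbit. The *flow order* $>$ is the transitive closure of $\leadsto$.

A *block system* consists of a number $\epsilon>0$ and disjoint compact subanalytic sets $N_p$ such that:

- **(N1)** $S_p\subset\operatorname{int}N_p$, and $|f-c_p|\le\epsilon$ on $N_p$.
- **(N2)** If $x\in\partial N_p$ and $f(x)>c_p-\epsilon$, then $\phi_t(x)\in\operatorname{int}N_p$ for all small $t>0$.

The *exit set* is $E_p=N_p\cap\{f=c_p-\epsilon\}$. Put $N=\bigcup N_p$ and $E=\bigcup E_p$. The *landfall time* of $x\in E$ is
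$$\tau(x)=\inf\{t>0:\phi_t(x)\in\operatorname{int}N\}.$$
Let $C_{qp}$ be the set of $x\in E_p$ for which $\phi_{(0,\tau(x)]}(x)$ meets $N_q$, and let $\chi_{qp}(x)$ be the meeting point.

The *landfall category* $\mathcal L$ is the nonunital topological category with object space $N$ and morphism space $\coprod C_{qp}$, where $x\in C_{qp}$ is an arrow $x\to\chi_{qp}(x)$. Its composite with $\chi_{qp}(x)\in C_{rq}$ is $x\in C_{rp}$. The space $B\mathcal L$ is the realisation of the semi-simplicial nerve. On the simplex $x_0\to\dots\to x_k$, with $x_i=\phi_{t_i}(x_0)$ and $t_0=0$, the *evaluation map* $\operatorname{Ev}:B\mathcal L\to X$ is
$$(\lambda_0,\dots,\lambda_k)\longmapsto\phi_{\sum\lambda_it_i}(x_0).$$

The blocks in [KN] are assumed sufficiently small. We need only the following consequence, proved in §6 and assumed until then:
$$C_{qp}\ne\varnothing\ \Longrightarrow\ q<p. \tag{T}$$
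For a down-set $A\subset P$, put $N_A=\bigcup_{p\in A}N_p$ and $X_A=\phi_{[0,\infty)}(N_A)$. Let $\mathcal L_A$ be the full subcategory on $N_A$.

Fix *flow-subordinate* triangulations. These are subanalytic triangulations $K_p$ of the $N_p$ such that $E_p$ and all $C_{qp}$ are subcomplexes of $K_p$, and $\chi_{qp}(\sigma)$ is a subcomplex of $K_q$ for every simplex $\sigma\subset C_{qp}$. Simplices are closed, and $\mathring\sigma$ denotes the relative interior. The *prismatic* CW structure on $B\mathcal L$ has a cell $\sigma\times\Delta^k$ for each chain $p_0>\dots>p_k$ and each $\sigma\in K_{p_0}$ contained in $C_{p_ip_0}$ for all $i\ge1$.

Finally, let $Q_p=C_*(N_p,E_p)$, with basis the *non-exit* simplices $\alpha\not\subset E_p$. Put $Q_A=\bigoplus_{p\in A}Q_p$. Write $\partial\alpha=d\alpha+\beta\alpha$, where $\beta\alpha$ collects the faces in $E_p$. For an oriented simplex $\sigma\subset E_p$, let $N_q$ be the block where the points of $\mathring\sigma$ make landfall, and let $L\sigma\in Q_q$ be the fundamental chain of $\chi_{qp}(\sigma)$.

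### The known result

**Theorem 1** (Kirwan–Nanda [KN, Theorems A, B, C]).

**(A)** *For every down-set $A$, evaluation restricts to a simple homotopy equivalence $B\mathcal L_A\to X_A$. Here $B\mathcal L_A$ has the prismatic structure and $X_A$ has any subanalytic triangulation. In particular, $\operatorname{Ev}:B\mathcal L\to X$ is a simple homotopy equivalence.*

**(B)** *The operator $d+L\beta$ is a differential. The complex $(Q_A,d+L\beta)$ is connected to the singular complex of $X_A$ by a zigzag of chain homotopy equivalences, natural in $A$.*

**(C)** *Over a field, let $V_p=H_*(Q_p,d)$, with zero differential. Choose chain maps $\jmath:V_p\to Q_p$ and $\pi:Q_p\to V_p$, and degree-one maps $h:Q_p\to Q_p$, with*
$$\pi\jmath=1,\qquad dh+hd=\jmath\pi-1,\qquad h^2=0,\quad h\jmath=0,\quad\pi h=0.$$
*Put $\delta=L\beta$. Then $D=\pi\delta(1-h\delta)^{-1}\jmath$ is a connection matrix on $\bigoplus V_p$.*

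To my knowledge, the only previous proof is that of [KN]. It develops the regularity of $\tau$, a truncation law for contacts, chambers, transit spaces and flow prisms. It then shows that the fibres of $\operatorname{Ev}$ are convex polytopes. Part (A) follows from Chapman's theorem that cell-like maps of finite complexes are simple [Ch], a result of Hilbert cube manifold theory which includes the topological invariance of Whitehead torsion. Part (B) requires a further argument, with an acyclic matching on $B\mathcal L$ and an analysis of its gradient paths.

### What is new

We replace these arguments by the following statement. Write $\Delta^A$ for the simplex with vertex set $A$.

**Theorem 2.** *Let $\kappa:X\to Y$ collapse each maximal orbit segment in $X\setminus\operatorname{int}N$ to a point. Put $Y_p=\kappa(N_p)$, and for a down-set $A$ put $Y_A=\bigcup_{p\in A}Y_p$.*

**(i)** *$Y$ is a finite regular CW complex with one cell for each non-exit simplex. Each $Y_p$ is a subcomplex, and the cellular chain complex of $Y_A$ equals $(Q_A,d+L\beta)$.*

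**(ii)** *There is a natural identification*
$$B\mathcal L_A=\{(y,\lambda)\in Y\times\Delta^A:\ y\in Y_p\text{ whenever }\lambda_p>0\},$$
*under which $\kappa\circ\operatorname{Ev}$ is the projection $\operatorname{pr}(y,\lambda)=y$.*

**(iii)** *Both $\operatorname{pr}:B\mathcal L_A\to Y_A$ and $\kappa:X_A\to Y_A$ are simple homotopy equivalences.*

Parts (A) and (B) follow at once. The proof uses neither cell-like maps, nor topological invariance of torsion, nor discrete Morse theory. It also needs no regularity of $\tau$ and no convergence theorem for gradient orbits. The passage from (B) to (C) is essentially that of [KN] and is included for completeness.

The ingredients have precedents. Katz [Ka] studies the quotient by the trajectories of a traversing flow, and shows under genericity hypotheses that it is a finite complex homotopy equivalent to the manifold. The space in (ii) is Segal's space associated with a cover [Se, §4]. Lemma 3 below is a standard type of fibre lemma; for simplicial maps see Barmak [Ba].

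## 2. Tools

We use the following classical facts.

*Subanalytic sets* [BM, Ha]. Relatively compact subanalytic sets are closed under finite unions, differences, products, closures and projections. A compact subanalytic set has a finite subanalytic triangulation in which finitely many prescribed compact subanalytic subsets are subcomplexes. The flow $\phi$ is analytic.

*Simple homotopy* [Co, §§22–23]. For finite CW complexes, being a simple homotopy equivalence ("simple") depends only on the homotopy class of a map and satisfies two-out-of-three. Any map between contractible complexes is simple. By the sum theorem, a cellular map $K'\cup K''\to Z'\cup Z''$ is simple if it restricts to simple maps of subcomplexes $K'\to Z'$, $K''\to Z''$ and $K'\cap K''\to Z'\cap Z''$.

**Lemma 3.** *Let $g:K\to Z$ be a continuous map of finite CW complexes, with $Z$ regular. If the preimage of each closed cell is a contractible subcomplex, then $g$ is simple.*

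*Proof.* For a subcomplex $W\subset Z$, put $K_W=g^{-1}(W)$. Apply homotopy extension and relative cellular approximation to the maps $K_{\bar e}\to\bar e$, taking the cells $e$ in order of increasing dimension. This deforms $g$ to a cellular map that still sends each $K_W$ into $W$.

We show that $K_W\to W$ is simple by induction on the number of cells of $W$. This is clear if $W$ is empty or a closed cell. Otherwise $W$ is the union of two smaller subcomplexes, and the sum theorem applies. ∎

In particular, suppose that $K$ *subdivides* $Z$: the spaces agree, and each closed cell of $Z$ is a subcomplex of $K$. Then the identity is simple. We may therefore subdivide regular complexes freely.

## 3. The quotient

Put $G=X\setminus\operatorname{int}N$ and
$$R=\{(x,t)\in X\times\mathbb R:\ t=0,\text{ or }\phi_{st}(x)\in G\text{ for all }s\in[0,1]\}.$$
The compact set $G$ contains no critical point, so $|\nabla f|^2\ge m>0$ on $G$. Hence $|t|\le(\max f-\min f)/m$ on $R$. As $R$ is closed, it is compact. It is subanalytic because its definition involves only bounded times.

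Declare $x\sim\phi_t(x)$ for $(x,t)\in R$, and call the equivalence classes *arcs*. An arc is either a maximal orbit segment in $G$ or a single point of $\operatorname{int}N$. Since $R$ is compact, every arc has a last point and the relation $\sim$ is closed. Thus $Y=X/{\sim}$ is compact Hausdorff.

**Lemma 4.** *The last points of arcs are exactly the points of $N\setminus E$. An arc meets each block at most once, and it meets blocks in order of strictly decreasing $c_p$.*

*Proof.* By (N2), a point of $N\setminus E$ lies in $\operatorname{int}N$ at all small positive times. So it is last in its arc.

A point of $E_p$ is not critical, so at positive times its orbit lies in $\{f<c_p-\epsilon\}$. By (N1), it can then meet only blocks $N_q$ with $c_q<c_p$. In particular a point of $E$, like a point outside $N$, lies outside $N$ at all small positive times. Such a point is not last.

Thus any point of $N$ that is not last in its arc lies in some $E_p$, and is followed only by blocks with smaller critical value. ∎

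Consequently, **$\kappa$ embeds each block, and $\kappa:N\setminus E\to Y$ is a bijection.**

For $x\in E$, the segment $\phi_{[0,\tau(x)]}(x)$ is the part of its arc from $x$ onward. So $\mathcal L$ has exactly one arrow $x\to x'$ when $x$ strictly precedes $x'$ on an arc, and no other arrows. Composition is therefore well defined and associative. For $c_q<c_p$ we have
$$C_{qp}=N_p\cap\kappa^{-1}(Y_q),\qquad \kappa\circ\chi_{qp}=\kappa. \tag{1}$$

The time from $x$ to $\chi_{qp}(x)$ has graph $\{(x,t)\in R:x\in N_p,\ \phi_t(x)\in N_q\}$. This graph is compact and subanalytic. Hence the time is continuous, and $\chi_{qp}$ is a subanalytic embedding of a compact set. Flow-subordinate triangulations therefore exist: triangulate the blocks in order of decreasing $c_p$, each compatibly with the finitely many sets prescribed by then.

A forward orbit starting in $N_p$ stays there until it reaches $E_p$, if it ever does. It then runs to the end of its arc, meeting only blocks $N_q$ with $q<p$, by (T). This process repeats finitely many times. So for every down-set $A$,
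$$X_A=\{\phi_t(x):x\in N_A,\ (x,t)\in R,\ t\ge0\},\qquad X_A\cap N=N_A. \tag{2}$$
In particular, $X_A$ is compact and subanalytic, and $\kappa(X_A)=Y_A$. Also $X_P=X$, because no backward orbit stays in $G$.

## 4. Proof of Theorem 2

### (i) The cells of $Y$

As $\alpha$ ranges over the non-exit simplices, the sets $\mathring\alpha$ partition $N\setminus E$. So the sets $\kappa(\mathring\alpha)$ partition $Y$. These are our cells, with the embeddings $\kappa|_\alpha$ as characteristic maps.

Let $\sigma\subset E_p$ be a simplex. Since the $C_{qp}$ are subcomplexes, the arcs through the points of $\mathring\sigma$ all meet the same later blocks. By Lemma 4 they all end in the same block $N_q$, and $\sigma\subset C_{qp}$. The set
$$\chi_{qp}(\mathring\sigma)=\chi_{qp}(\sigma)\setminus\chi_{qp}(\partial\sigma)$$
is a union of open simplices of dimension at most $\dim\sigma$. They consist of last points, so they are non-exit. Thus $L\sigma$ is well defined, and by (1) the set $\kappa(\mathring\sigma)$ is a union of cells of dimension at most $\dim\sigma$.

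It follows that the boundary of every cell is a union of cells of lower dimension. So $Y$ is a regular CW complex, the image of every simplex of $K_p$ is a subcomplex, and $\kappa:K_p\to Y$ is cellular.

On chains, $\kappa_\#\alpha=\alpha$ for non-exit $\alpha$, and $\kappa_\#\sigma=L\sigma$ for exit $\sigma$, by (1). Therefore
$$\partial_Y\alpha=\kappa_\#(\partial\alpha)=\kappa_\#(d\alpha+\beta\alpha)=d\alpha+L\beta\alpha .$$
By (T), an arc that meets $N_A$ ends in $N_A$. So the cells of $Y_A$ are exactly the basis elements of $Q_A$.

### (ii) The nerve

A simplex of the nerve is a nonempty set of points of $N$ on one arc. By Lemma 4, it is specified by the arc $y\in Y$ and a nonempty set $J$ of labels, subject only to $y\in\bigcap_{p\in J}Y_p$. The face maps delete labels. This gives a continuous bijection from the compact space $B\mathcal L_A$ to the Hausdorff space displayed in (ii), hence a homeomorphism.

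Evaluation takes the barycentre of the chosen points with respect to time along their arc. This does not depend on the origin of time, so it respects face identifications and is continuous. The barycentre lies on the same arc, no earlier than the first chosen point. Hence $\kappa\circ\operatorname{Ev}=\operatorname{pr}$ and $\operatorname{Ev}(B\mathcal L_A)\subset X_A$.

We also compare cell structures. In these coordinates the prisms are the embedded balls $\kappa(\sigma)\times\Delta^J$, where $J$ is a chain with maximum $p$, and $\sigma\in K_p$ satisfies $\kappa(\sigma)\subset\bigcap_{q\in J}Y_q$. Their interiors partition $B\mathcal L$. Each facet of a prism is again a prism, except possibly $\kappa(\sigma)\times\Delta^{J\setminus\{p\}}$. That facet is a union of prisms, since $\chi_{qp}(\sigma)$ is a subcomplex of $K_q$ for $q=\max(J\setminus\{p\})$. So the prisms form a regular CW structure.

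By (i), every prism is a subcomplex of the product complex $Y\times\Delta^P$. Thus the product cells subdivide the prismatic structure, and we may use them instead.

### (iii) Two linear homotopies

We apply Lemma 3 twice. Let $\bar e=\kappa(\alpha)$ be a closed cell of $Y_A$, with $\alpha\subset N_p$ and $p\in A$.

*The preimage in $B\mathcal L_A$.* This is a subcomplex of the product structure. Let $v_p$ be the vertex of $\Delta^A$ labelled $p$. Since $\bar e\subset Y_p$, the homotopy
$$(y,\lambda)\longmapsto(y,(1-s)\lambda+sv_p),\qquad 0\le s\le1,$$
stays in the preimage and retracts it onto the ball $\bar e\times\{v_p\}$. Hence $\operatorname{pr}$ is simple.

*The preimage in $X_A$.* This is the image of the compact subanalytic set
$$F=\{(x,t)\in R:\ x\in\alpha,\ \phi_t(x)\in X_A\}$$
under $(x,t)\mapsto\phi_t(x)$. An arc meets $\alpha$ at most once, so this map is injective, and hence a homeomorphism onto the preimage. Being forward invariant, $X_A$ contains any orbit segment whose endpoints it contains. So the homotopy
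$$(x,t)\longmapsto(x,(1-s)t),\qquad 0\le s\le 1,$$
stays in $F$ and retracts it onto $\alpha\times\{0\}$.

Subdivide the given triangulation of $X_A$ so that these finitely many compact subanalytic preimages are subcomplexes. Lemma 3 then shows that $\kappa:X_A\to Y_A$ is simple. ∎

## 5. Proof of Theorem 1

**(A)** We have $\kappa\circ\operatorname{Ev}=\operatorname{pr}$, and both $\kappa$ and $\operatorname{pr}$ are simple. Hence so is $\operatorname{Ev}:B\mathcal L_A\to X_A$. ∎

**(B)** Write $\mathsf S_*$ for singular chains. The zigzag is
$$(Q_A,d+L\beta)=C_*^{\rm cell}(Y_A)\longrightarrow\mathsf S_*(Y_A)\xleftarrow{\ \kappa_\#\ }\mathsf S_*(X_A),$$
where the first arrow comes from a barycentric subdivision of the regular complex $Y$. Both arrows are chain homotopy equivalences and commute with inclusions of down-sets. This remains true after tensoring with any ring. ∎

*Remark.* If $X$ is connected, lift $\kappa$ to universal covers. The lift is constant on lifted arcs, so the computation of $\partial_Y$ applies verbatim. Thus the landfall complex over $\mathbb Z[\pi_1X]$ of [KN, §3] is the cellular complex of $\widetilde Y$. By (iii), it is simple chain homotopy equivalent to that of $\widetilde X$.

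**(C)** For down-sets $A'\subset A$, let $M$ be the union of the orbits whose two limit sets have labels in $A\setminus A'$. A family of compact sets $X_A$ is an *index filtration* if it respects unions and intersections and each $(X_A,X_{A'})$ is an index pair for the corresponding $M$. A *connection matrix* is a strictly order-lowering differential on $\bigoplus V_p$ whose subquotients $V_A/V_{A'}$ compute the Conley homology of these pairs, compatibly with inclusions and the exact sequences of triples [F1, F2]. Here $V_A=\bigoplus_{p\in A}V_p$.

Our sets $X_A$ form an index filtration. By (2), a point lies in $X_A$ exactly when the block it visited most recently has its label in $A$. So unions and intersections are respected. Both $X_A$ and $X_{A'}$ are compact and forward invariant, so only the isolation axiom for an index pair needs checking.

The closure of $X_A\setminus X_{A'}$ misses $S_p$ for $p\notin A\setminus A'$, so every complete orbit in it lies in $M$. Conversely, a point of $M$ lies in an open set $\phi_t(\operatorname{int}N_p)\subset X_A$ for some $p\in A$ and $t\ge0$. It is not in $X_{A'}$, because its forward limit set is not. Thus $M\subset\operatorname{int}(X_A\setminus X_{A'})$, as required. These pairs are triangulable, so their relative singular homology is the Conley homology.

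The perturbation lemma [Cr, §§2–3] says the following for $\jmath,\pi,h$ as in (C). If $(d+\delta)^2=0$ and $h\delta$ is nilpotent, then $D^2=0$, and
$$(1-h\delta)^{-1}\jmath:(V_A,D)\longrightarrow(Q_A,d+\delta)$$
is a chain homotopy equivalence. Here $\delta$ strictly lowers labels and $h$ preserves them. So the lemma applies, $D$ is strictly order-lowering, and the displayed map is natural in $A$. Part (B) and the five lemma give compatible isomorphisms $H_*(V_A/V_{A'},D)\cong H_*(X_A,X_{A'})$. ∎

## 6. Small blocks satisfy (T)

**Proposition 5.** *For all small $r>0$, every block system with each $N_p$ within distance $r$ of $S_p$ satisfies (T). Such block systems exist.*

*Proof.* Fix $q$. Let $W_r$ be the closure of the set of points whose forward orbit comes within distance $r$ of $S_q$. The set $W=\bigcap_{r>0}W_r$ is closed. It is invariant, because each $\phi_s$ is uniformly continuous and fixes $S_q$ pointwise.

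We claim that $W\cap S_p\ne\varnothing$ implies $p\ge q$. We use the usual broken-orbit argument, by induction on $c_p$. Suppose $p\ne q$, and choose $z_n\to z\in S_p$ such that the forward orbit of $z_n$ comes within $1/n$ of $S_q$. Let $U$ be a compact neighbourhood of $S_p$ containing no other critical points. For large $n$, that orbit first reaches $\partial U$ at some time $t_n$, before its approach to $S_q$. Since $z$ is a rest point, $t_n\to\infty$.

A limit point $w$ of $\phi_{t_n}(z_n)$ therefore lies in $W\cap\partial U$, and its backward orbit stays in $U$. Its forward limit set lies in $W\cap S_{p'}$ for some $p'$. Then $p\leadsto p'$, and $p'\ge q$ by induction. This proves the claim.

If $p\not\ge q$, compactness now shows that $W_r$ misses the closed $r$-neighbourhood of $S_p$ for small $r$. Then $C_{qp}\subset W_r\cap N_p=\varnothing$. Also $C_{pp}=\varnothing$ by Lemma 4. As $P$ is finite, (T) follows.

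For existence we repeat the construction of [KN]. Choose $\mu>0$ with $2\mu\sup\|\operatorname{Hess}f\|<1$. Then $\hat f=f+\mu|\nabla f|^2$ strictly decreases along nonconstant orbits. Take small disjoint open neighbourhoods $U_p$ of the $S_p$. The compact subanalytic set
$$\{f\ge c_p-\epsilon,\ \hat f\le c_p+\epsilon\}$$
shrinks to the critical points of value $c_p$ as $\epsilon\to0$. For small $\epsilon$ it lies in $\bigcup_qU_q$, so its intersection $N_p$ with $U_p$ is compact and subanalytic. Condition (N1) holds because $f\le\hat f$, with equality on $S_p$. Condition (N2) holds because $\hat f$ strictly decreases. ∎
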